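# A Decidability Criterion for Monodic First-Order Modal Logics with Non-Rigid Constants and Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monodic fragments of first-order modal logic often become undecidable when non-rigid constants or counting are added. Artale, Hampson, Kontchakov, Mazzullo and Wolter proved that validity over $\mathbf K_n$ and $\mathbf{S5}_n$ remains decidable for the one-variable, guarded and two-variable counting fragments. They left open global $\mathbf K_n$-consequence with expanding domains. We show that this problem is decidable and Ackermann-complete. More generally, we consider all frame classes defined by seriality, reflexivity, symmetry and transitivity, including $\mathbf{K4}_n$ and $\mathbf{S4}_n$, with constant or expanding domains. We prove that validity is always decidable and determine exactly when global consequence is. These decidability results hold for a first-order fragment if and only if one can decide whether a sentence has a model in which given unary predicates are infinite.

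## 1. Introduction

Adding a modal operator to a decidable fragment of first-order logic usually destroys decidability. The standard remedy is to require formulas to be *monodic*, so that each modalised subformula has at most one free variable. Wolter and Zakharyaschev [3] showed that, without equality and with rigid constants, decidability then reduces to a condition on the first-order fragment alone.

Non-rigid constants, definite descriptions and counting (the *NRDC features* of [1]) break this reduction, because they allow a formula to compare cardinalities in different worlds. With these features, even very small monodic fragments can simulate counter machines [4, 5, 6], and decidability is not preserved under fusions [8].

The strongest positive results are due to Artale, Hampson, Kontchakov, Mazzullo and Wolter [1], who build on [2, 7]. They treat the one-variable fragment $\mathsf{FO}^1$, the guarded fragment $\mathsf{GF}$ and the two-variable fragment with counting $\mathsf C^2$. They determine the complexity of validity over $\mathbf K_n$ and $\mathbf{S5}_n$, and prove decidability for the transitive closure logic $\mathbf{Kf}_{*n}$ with expanding domains. Their paper leaves three questions.

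1. Is global $\mathbf K_n$-consequence decidable with expanding domains? This is the missing entry in their classification, and it is also open in [2].
2. Does decidability extend, as they conjecture, to guarded negation, fluted and semantically constrained two-variable fragments?
3. Is validity with expanding domains reducible to validity with constant domains over every frame class?

*Our aim is to find the exact boundary of decidability for monodic fragments with NRDC features over the standard frame classes, in terms of both the frames and the first-order fragment.*

Call a frame class *basic* if it is defined by imposing on each accessibility relation some of seriality, reflexivity, symmetry and transitivity. Call a modality *fixed* if domains cannot grow along it, that is, if it is symmetric or domains are constant. A basic class with a choice of domain semantics is *tame* if at most one modality is fixed and that modality, if present, is transitive. Table 1 gives our results for the three fragments of [1].

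| frames | dom. | problem | in [1] | here |
|---|---|---|---|---|
| $\mathbf K_n$ | $\subseteq$ | global consequence | open | Ackermann-complete (Th. 19) |
| basic | $=,\subseteq$ | validity | decidable for $\mathbf K_n$, $\mathbf{S5}_n$ | always decidable (Th. 17) |
| basic | $=,\subseteq$ | global consequence | settled for $\mathbf{S5}_n$, and for $\mathbf K_n$ with $=$ | decidable iff tame (Th. 17) |
| $\mathbf{Kf}_{*n}$ | $\subseteq$ | both | decidable, Ackermann-hard | Ackermann-complete (Th. 21) |
| $\mathbf K_{*n}$ | $\subseteq$ | both | undecidable | r.e. (Th. 21) |

*Table 1. The monodic fragments over $\mathsf{FO}^1$, $\mathsf{GF}$ and $\mathsf C^2$, for $n\ge1$, with constant ($=$) and expanding ($\subseteq$) domains.*

The second and third rows hold for an arbitrary fragment if and only if satisfiability with prescribed infinite predicates is decidable in it (Theorem 11). We verify this criterion for the guarded negation fragment, the fluted fragment with counting, and two-variable logics with equivalence relations or a linear order. This confirms the conjecture of [1] for these fragments. For $\mathbf K_n$- and $\mathbf{S5}_n$-validity with constant domains, ordinary decidability suffices if the fragment is purely syntactic (Theorem 12). The third question has a negative answer (Theorem 5).

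The proofs start from the multiset quasistates and links of [1] and from the idea of exchanging elements of the same type [1, 7]. Instead of bounding a frame, we look for a finite set of quasistates that witness each other's $\Diamond$-formulas. Such a set exists because the quasistates occurring in models form a compact space. For transitive relations with constant domains, we combine compactness with an induction on the set of types that have an infinite supply of elements. The Ackermann upper bound uses descending chains of downward-closed sets, as in the analysis of coverability in [10]. Our criterion is analogous to the one found by Bonacina et al. [9] for combinations of first-order theories.

## 2. Preliminaries

### 2.1. Syntax and Semantics

Let $A$ be a set of $n\geq1$ modalities. Formulas are built from predicates (possibly nullary), constants and equality using Booleans, quantifiers (possibly counting) and $\Diamond_a$, for $a\in A$. The modal depth of $\psi$ is $\mathrm{md}(\psi)$.

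An *interpretation* consists of a frame $(W,\{R_a\}_{a\in A})$ and a first-order structure with non-empty domain $\Delta_w$ at each $w\in W$. Domains are *expanding*: $\Delta_w\subseteq\Delta_v$ whenever $wR_av$. They are *constant* if all $\Delta_w$ coincide. The value of a constant may depend on the world.

We assume that constants always designate, and we omit definite descriptions. For the three fragments of [1] this loses nothing, since closed definite descriptions and partial designation can be eliminated in polynomial time [1, Theorem 6].

A sentence $\varphi$ is a *global $\mathcal C$-consequence* of a finite set $\Gamma$ of sentences if it is true at all worlds of every interpretation over a frame in $\mathcal C$ in which $\Gamma$ is true at all worlds. *Validity* is the case $\Gamma=\emptyset$. For a basic class, we call a modality transitive, symmetric, and so on, if the class imposes that property on its relation.

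### 2.2. Monodic Fragments and Decision Problems

A *fragment* is a decidable set $\mathcal F$ of first-order formulas with at most one free variable such that:

- $\mathcal F$ contains all atoms $p$, $P(x)$ and $x=c$;
- $\mathcal F$ is closed under renaming of variables, negation, existential quantification, and conjunctions that have at most one free variable.

A fragment may come with a *semantic constraint* $\Theta$. This is a first-order sentence about distinguished predicates of arity at least two, and we assume that it has an infinite model. All structures, including those at worlds, must then satisfy $\Theta$.

We identify the familiar logics with their sets of formulas with at most one free variable. If a logic has no constants but can say that a predicate is a singleton, we admit the atoms $x=c$ and treat them as singleton predicates.

For a monodic formula $\psi$, let $\overline\psi$ result from replacing each outermost subformula $\Diamond_a\chi$ by a fresh unary or nullary atom, its *surrogate*. The *monodic fragment* $\mathcal F\mathsf{ML}$ consists of the monodic sentences $\varphi$ such that $\overline\varphi\in\mathcal F$ and $\overline\psi\in\mathcal F$ for every subformula $\Diamond_a\psi$ of $\varphi$.

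Our criterion concerns the following non-modal problem.

**$\infty$-Satisfiability in $\mathcal F$.** Given a sentence $\chi\in\mathcal F$ and unary predicates $P_1,\dots,P_r$ of $\chi$, with $r\ge0$, does $\chi$ have a model in which all the $P_i$ are infinite?

A monotone function $\theta$ is a *pumping bound* for $\mathcal F$ if the answer is positive whenever $\chi$ has a model with $|P_i|\ge\theta(|\chi|)$ for all $i$. Using fresh constants, every fragment can express $|P|\ge l$ and $|P|=l$ by sentences of size polynomial in $l$. Hence a decidable fragment with a computable pumping bound has decidable $\infty$-satisfiability.

Let $\mathbb N_\infty=\mathbb N\cup\{\aleph_0\}$, and order vectors componentwise. A sequence $\mathbf v_0,\mathbf v_1,\dots$ is *bad* if there are no $i<j$ with $\mathbf v_i\le\mathbf v_j$. By Dickson's Lemma, bad sequences in $\mathbb N_\infty^k$ are finite.

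The class $\mathrm{ACKERMANN}$ consists of the problems decidable in time $F_\omega(p(s))$ on inputs of size $s$, where $F_\omega$ is the Ackermann function and $p$ is primitive recursive. Applying a primitive recursive function to such a bound gives another bound of this form [12].

**Theorem 1** ([11, 12])**.** *For every primitive recursive $h$ there is a primitive recursive $p$ such that the following holds. Every bad sequence $\mathbf v_0,\mathbf v_1,\dots$ in $\mathbb N_\infty^k$ in which the finite entries of $\mathbf v_i$ are at most $h^{i+1}(s)$ has length at most $F_\omega(p(k+s))$.*

The cited results concern $\mathbb N^k$. The version above follows by coding a finite entry $l$ as $(l,1,0)$ and $\aleph_0$ as $(0,0,1)$.

## 3. Reductions and Lower Bounds

### 3.1. Infinite Predicates

We first show that the criterion is necessary.

**Lemma 2.** *For both constant and expanding domains, $\infty$-satisfiability in $\mathcal F$ reduces to the complement of global $\mathbf K$-consequence, and to the complement of $\mathbf{K4}$-validity, in $\mathcal F\mathsf{ML}$.*

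*Proof.* Take fresh unary predicates $U_i$. Let $\gamma$ be the conjunction of $\chi$, $\Diamond\top$ and, for $1\le i\le r$,
$$\forall x\,\bigl(U_i(x)\to P_i(x)\wedge\Box U_i(x)\bigr)\ \wedge\ \exists x\,\bigl(\neg U_i(x)\wedge\Box U_i(x)\bigr).$$

Suppose $\gamma$ holds at $w_0$ and at all worlds reachable from it. Then there is an infinite path $w_0,w_1,\dots$, and $|P_i|\ge|U_i|\ge l$ at $w_l$. By compactness, $\chi$ has a model in which all the $P_i$ are infinite.

Conversely, put such a model at every world of $(\mathbb N,<)$. Choose a sequence of distinct elements in each $P_i$, and let $U_i$ consist of the first $l$ of them at world $l$. Then $\gamma$ holds everywhere.

So the instance is positive iff $\bot$ is not a global $\mathbf K$-consequence of $\gamma$, iff $\gamma\wedge\Box\gamma$ is $\mathbf{K4}$-satisfiable. ∎

**Example 3.** Decidability of $\mathcal F$ does not imply the criterion; the following adapts an idea from [9]. For each Turing machine $M$, the usual encoding of computations gives a sentence $\xi_M$ over binary predicates with these properties:

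- it has a model of finite size $l$ iff $M$ runs for at least $l$ steps on the empty input;
- it has an infinite model iff $M$ never halts;
- it can be falsified in every cardinality.

Use disjoint signatures for different machines, and let $\mathcal F$ be the fragment generated by the $\xi_M$. Then $\infty$-satisfiability is undecidable. To decide satisfiability, guess the truth values of the $\xi_M$ and compute the least size $l$ of a model of the remaining one-variable sentence, if it has one. Then run for $l$ steps the machines whose sentences were guessed true.

### 3.2. Counter Machines

A *counter machine* has finitely many transitions $e=(q,\mathit{op},q')$ between control states. The operation $\mathit{op}$ increments a counter, decrements a positive counter, resets a counter, or tests a counter for zero. It is undecidable whether a state $q_f$ is reachable from $q_0$ with all counters initially zero. Without zero tests, this problem is Ackermann-hard [12, 13].

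We represent counters by predicates, as in [4, 5, 6]. For constant domains, part (a) below is known for $\mathbf K_n$ and for fusions [1, 5, 8]. The main point is part (b).

**Theorem 4.** *Let $\mathcal F$ be a fragment and $\mathcal C$ a basic class, with constant or expanding domains.*

*(a) If this setting is not tame, then global $\mathcal C$-consequence in $\mathcal F\mathsf{ML}$ is undecidable.*

*(b) The problem is Ackermann-hard unless $n=1$ and the modality is transitive.*

*Proof.* Choose two distinct modalities $a,b$, or a single non-transitive modality $a=b$. In case (a), choose them fixed. Put $a_0=a_2=a$ and $a_1=a_3=b$. With indices modulo 4, define
$$\blacklozenge\psi=\bigvee_{i<4}\bigl(p_i\wedge\Diamond_{a_i}(p_{i+1}\wedge\psi)\bigr),\qquad\blacksquare\psi=\neg\blacklozenge\neg\psi.$$

We use the states and transitions of a given machine as nullary predicates. Unary predicates $C_j$ and $O_j$ hold the current and previous values of counter $j$. Let $\Gamma$ consist of $\neg q_f$, the sentences
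$$\forall x\,\bigl((C_j(x)\to\blacksquare O_j(x))\wedge(\neg C_j(x)\to\blacksquare\neg O_j(x))\bigr),$$
and, for each transition $e=(q,\mathit{op},q')$ acting on counter $j$, the sentences
$$q\wedge\mathit{en}_e\to\blacklozenge e,\qquad e\to q'\wedge\mathit{up}_e\wedge\bigwedge_{l\ne j}\forall x\,(C_l(x)\leftrightarrow O_l(x)).$$
Here $\mathit{en}_e$ and $\mathit{up}_e$ are as follows.

| $\mathit{op}$ | $\mathit{en}_e$ | $\mathit{up}_e$ |
|---|---|---|
| increment | $\top$ | $\neg O_j(c)\wedge\forall x\,(C_j(x)\leftrightarrow O_j(x)\vee x=c)$ |
| decrement | $\exists x\,C_j(x)$ | $O_j(c)\wedge\forall x\,(C_j(x)\leftrightarrow O_j(x)\wedge x\ne c)$ |
| reset | $\top$ | $\neg\exists x\,C_j(x)$ |
| zero test | $\neg\exists x\,C_j(x)$ | $\neg\exists x\,C_j(x)$ |

The formula $O_j(c)$ abbreviates $\exists x\,(x=c\wedge O_j(x))$. Let $\varphi=\neg\bigl(q_0\wedge\bigwedge_j\neg\exists x\,C_j(x)\bigr)$.

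Suppose $q_f$ is unreachable. Take the tree of finite computations, with $p_i$ true at the depths congruent to $i$ modulo 4. If $a\ne b$, let $R_a$ and $R_b$ be the equivalence relations generated by the edges leaving even and odd depths, respectively. If $a=b$, let $R_a$ be the reflexive symmetric closure of the edge relation. Let all other relations be the identity. This frame is in $\mathcal C$, and $\blacklozenge$ refers exactly to the children of a node.

Over the constant domain $\mathbb N$, represent the counters by finite sets. At each node make true only its current state and its last transition. Let $O_j$ be the parent's $C_j$, and let $c$ name the element added or removed, if any. Then $\Gamma$ holds everywhere and $\varphi$ fails at the root.

Conversely, suppose $\Gamma$ holds everywhere and $\varphi$ fails somewhere. If $q\wedge\mathit{en}_e$ holds at $w$, then $w$ has a successor $v$ that satisfies $e$ and has $O_j^v\cap\Delta_w=C_j^w$ for all $j$.

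- If $a$ and $b$ are fixed, then $O_j^v=C_j^w$. By induction, every reachable configuration $(q,l_1,\dots,l_r)$ is represented by a world satisfying $q$ at which $|C_j|=l_j$ for all $j$.
- If the machine has no zero tests, the same induction works for arbitrary $a,b$, with the invariant $|C_j|\ge l_j$.

In either case $q_f$ is unreachable, because $\neg q_f\in\Gamma$. ∎

### 3.3. Expanding and Constant Domains

**Theorem 5.** *For every set $X$ of primes there is a class $\mathcal C_X$ of unimodal frames with the following properties. With constant domains, $\mathcal C_X$ has the same valid sentences as the class of serial frames. With expanding domains, $X$ reduces to $\mathcal C_X$-satisfiability of one-variable sentences without equality or constants.*

*Proof.* Let $\mathfrak F_p$ be a directed cycle of length $p$ in which one point, the *exit*, also sees an additional point that sees only itself. Let $\mathcal C_X$ consist of all strongly connected serial frames and the $\mathfrak F_p$ with $p\in X$. All these frames are serial.

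Suppose $\varphi$ is satisfiable over a serial frame with constant domains. Unravel the interpretation to depth $\mathrm{md}(\varphi)$ and add an edge from each leaf to the root. This preserves $\varphi$ at the root and makes the frame strongly connected, which proves the first claim.

The sentence $\beta=\forall x\,\Box P(x)\wedge\Diamond\exists x\,\neg P(x)$ can hold only at a world that has a successor with a larger domain. In $\mathcal C_X$, it can therefore hold only at the exit of some $\mathfrak F_q$, where it is indeed satisfiable. So, for a prime $p$, the sentence $\beta\wedge\Diamond^p\beta$ is satisfiable iff $p\in X$. ∎

Validity over serial frames is r.e. Taking $X$ non-arithmetical, we see that there need not be even a Turing reduction from expanding to constant domains.

## 4. Quasistates and Supports

Fix a fragment $\mathcal F$, a basic class $\mathcal C$, a domain semantics, and an input $\Gamma,\varphi$ of size $s$. Let $\Sigma$ consist of:

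- $\varphi$ and the members of $\Gamma$;
- $\Diamond_a\psi$ and $\psi$, for each of their subformulas $\Diamond_a\psi$;
- $\Diamond_a\top$ and $\top$, for each serial $a$.

We regard the members of $\Sigma$ as properties of one element. A *type* is a subset $t$ of $\Sigma$, and $\overline t(x)$ is the conjunction of the $\overline\psi(x)$ for $\psi\in t$ and the $\neg\overline\psi(x)$ for $\psi\in\Sigma\setminus t$. Let $T$ be the set of types and $k=|T|\le2^{O(s)}$.

Write $t\Rightarrow_a t'$ if the following holds for all $\Diamond_a\psi\in\Sigma$:

**(coh)** if $\psi\in t'$, or if $a$ is transitive and $\Diamond_a\psi\in t'$, then $\Diamond_a\psi\in t$.

Write $t\to_a t'$ if $t\Rightarrow_a t'$ and, when $a$ is symmetric, also $t'\Rightarrow_a t$. A type $t$ is *admissible* if $\Gamma\subseteq t$, $\Diamond_a\top\in t$ for each serial $a$, and $t\to_a t$ for each reflexive $a$.

A *state* is a map $\sigma\colon\Delta\to T$ with $\Delta$ countable. Its *profile* $\#\sigma\in\mathbb N_\infty^T$ records the number of elements of each type. A countable structure for the language with surrogates determines a state, in which $d$ receives the unique $t$ such that $\overline t$ holds of $d$. A *quasistate* is the profile of such a state in which only admissible types occur. Let $Q$ be the set of quasistates. A vector $\mathbf m$ *refutes* $\varphi$ if $\mathbf m(t)>0$ for some $t$ with $\varphi\notin t$.

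A vector $\mathbf m$ supported on admissible types is in $Q$ iff the sentence
$$\bigwedge_{t\in T}\forall x\,\bigl(P_t(x)\leftrightarrow\overline t(x)\bigr)\ \wedge\bigwedge_{\mathbf m(t)<\aleph_0}|P_t|=\mathbf m(t)\tag{1}$$
has a model in which the remaining $P_t$ are infinite. So $Q$ is decidable if $\infty$-satisfiability is.

For states with domains $\Delta$ and $\Delta'$, write $\sigma\to_a\sigma'$ if $\Delta\subseteq\Delta'$, with equality when $a$ is fixed, and $\sigma(d)\to_a\sigma'(d)$ for all $d\in\Delta$. On states with admissible types, this relation is reflexive, symmetric or transitive whenever $a$ is.

Write $(\mathbf m,t)\to_a(\mathbf m',t')$ if there are states $\sigma\to_a\sigma'$ with profiles $\mathbf m,\mathbf m'$ and an element $d$ with $\sigma(d)=t$ and $\sigma'(d)=t'$. Write $\mathbf m\to_a\mathbf m'$ if this holds for some $t,t'$.

Counting elements shows that $(\mathbf m,t)\to_a(\mathbf m',t')$ iff there are $L\in\mathbb N_\infty^{T\times T}$ and $\mathbf e\in\mathbb N_\infty^T$ with $L(t,t')>0$ that satisfy:

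**(link)** the row sums of $L$ form $\mathbf m$; its column sums plus $\mathbf e$ form $\mathbf m'$; $L(t_1,t_2)=0$ unless $t_1\to_a t_2$; and $\mathbf e=\mathbf 0$ if $a$ is fixed.

This is decidable by a bounded search, since an entry of $L$ or $\mathbf e$ that exceeds all finite entries of $\mathbf m$ and $\mathbf m'$ can be replaced by $\aleph_0$.

Let $\mathrm{inf}(\mathbf m)=\{t\mid\mathbf m(t)=\aleph_0\}$. Write $\mathbf m\sqsubseteq\mathbf n$ if $\mathbf m$ and $\mathbf n$ agree outside $\mathrm{inf}(\mathbf n)$; this implies $\mathbf m\le\mathbf n$. The *reservoir* of $\mathbf m$ is
$$\mathrm{res}_a(\mathbf m)=\begin{cases}\{t'\mid t\to_a t'\text{ for some }t\in\mathrm{inf}(\mathbf m)\},&\text{if $a$ is fixed},\\ T,&\text{otherwise}.\end{cases}$$

**Lemma 6.** *Let $(\mathbf m,t)\to_a(\mathbf m',t')$.*

1. *For every state $\sigma$ with profile $\mathbf m$ and every $d$ with $\sigma(d)=t$, there is a state $\sigma'$ with profile $\mathbf m'$ such that $\sigma\to_a\sigma'$ and $\sigma'(d)=t'$.*
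2. *If $a$ is not fixed, $\mathbf n\le\mathbf m$, $\mathbf n(t)>0$ and $\mathbf m'\le\mathbf n'$, then $(\mathbf n,t)\to_a(\mathbf n',t')$.*
3. *We have $\mathrm{inf}(\mathbf m')\subseteq\mathrm{res}_a(\mathbf m)$. If $a$ is transitive, then $\mathrm{res}_a(\mathbf m')\subseteq\mathrm{res}_a(\mathbf m)$.*
4. *If $\mathbf m'\sqsubseteq\mathbf n'$ and $\mathrm{inf}(\mathbf n')\subseteq\mathrm{res}_a(\mathbf m)$, then $(\mathbf m,t)\to_a(\mathbf n',t')$.*

*Proof.* For Item 1, two states with the same profile are isomorphic, and the isomorphism can match any two chosen elements of the same type. For Item 2, remove elements other than $d$ from the first state and add fresh elements to the second.

If $a$ is not fixed, then Item 3 is trivial and Item 4 follows from Item 2. So let $a$ be fixed. An infinite column of $L$ contains an infinite entry, which lies in an infinite row. This gives the first claim of Item 3, and transitivity of $\to_a$ on types gives the second. For Item 4, choose for each $t_2\in\mathrm{inf}(\mathbf n')$ some $t_1\in\mathrm{inf}(\mathbf m)$ with $t_1\to_a t_2$, and set $L(t_1,t_2)=\aleph_0$. The row sums are unchanged, and the column sums now form $\mathbf n'$. ∎

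By Item 1, the relation $\to_a$ on vectors is transitive whenever $a$ is.

An *$a$-demand* of $\mathbf m$ is a pair $(t,\Diamond_a\psi)$ with $\mathbf m(t)>0$ and $\Diamond_a\psi\in t$. A vector $\mathbf m'$ *witnesses* it if $(\mathbf m,t)\to_a(\mathbf m',t')$ for some $t'\ni\psi$. A set $X\subseteq Q$ is *self-supporting* if every demand of every member of $X$ has a witness in $X$.

For validity we also need to record the remaining modal depth. A *support* is a set $S$ of triples $(\mathbf m,i,b)$, where $\mathbf m\in Q$, $i\in\mathbb N\cup\{\infty\}$ and $b\in A\cup\{\bot\}$, that satisfies:

**(sup)** if $(\mathbf m,i,b)\in S$ and $i>0$, then every $a$-demand of $\mathbf m$ has a witness $\mathbf m'$ with $(\mathbf m',i',a)\in S$, where $i'=i$ if $a=b$ and $a$ is transitive, and $i'=i-1$ otherwise.

We call $i$ the *level* and put $\infty-1=\infty$. A self-supporting set $X$ gives the support $X\times\{\infty\}\times(A\cup\{\bot\})$.

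**Lemma 7.** *Suppose $(\mathbf m,i,\bot)$ belongs to a support and $\mathbf m$ refutes $\varphi$. If $i\ge\mathrm{md}(\varphi)$, then $\varphi$ is not $\mathcal C$-valid. If $i=\infty$, then $\varphi$ is not a global $\mathcal C$-consequence of $\Gamma$.*

*Proof.* We build a tree. Each node $u$ carries a triple from the support, whose level we denote by $\ell(u)$, and a state $\sigma_u\colon\Delta_u\to T$ with the corresponding profile. The root carries $(\mathbf m,i,\bot)$. If $\ell(u)>0$, then for every $d\in\Delta_u$ and $\Diamond_a\psi\in\sigma_u(d)$ we use (sup) and Lemma 6(1) to add an $a$-child $v$ with $\sigma_u\to_a\sigma_v$ and $\psi\in\sigma_v(d)$.

Close the set of $a$-edges under those of reflexivity, symmetry and transitivity that $\mathcal C$ requires, obtaining $R_a$. Then
$$uR_av\quad\text{implies}\quad\sigma_u\to_a\sigma_v\ \text{ and }\ \ell(v)\ge\ell(u)-1.\tag{2}$$
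The first part holds because $\to_a$ has the same closure properties. For the second part, if $a$ is not transitive, then $v$ is $u$, its parent or its child. If $a$ is transitive, then $u$ and $v$ lie in the same connected component of $a$-edges, and all nodes of that component below its top node have level one less than the top node.

Nodes of positive level have an $a$-child for every serial $a$. Add loops for all modalities at the nodes of level 0. The frame is now in $\mathcal C$, the domain condition holds, and (2) still holds when $\ell(u)>0$.

Since $\#\sigma_u\in Q$, there is a structure $\mathfrak B_u$ on $\Delta_u$ that determines $\sigma_u$. Place it at $u$. We claim that every subformula $\psi$ of the input with $\mathrm{md}(\psi)\le\ell(u)$ holds at $u$ under an assignment iff $\overline\psi$ holds in $\mathfrak B_u$ under that assignment.

The proof is by induction on the formula, and only the case $\Diamond_a\psi$ needs comment. Let $d$ be the value of its free variable, or any element if it has none. If $\Diamond_a\psi\in\sigma_u(d)$, then some $a$-child $v$ has $\psi\in\sigma_v(d)$, and the induction hypothesis applies at $v$ by (2). Conversely, if $uR_av$ and $\psi$ holds of $d$ at $v$, then $\psi\in\sigma_v(d)$ by induction. So $\Diamond_a\psi\in\sigma_u(d)$ by (2) and (coh).

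Thus $\varphi$ fails at the root. If $i=\infty$, then all levels are infinite, and $\Gamma$ holds everywhere by admissibility. ∎

## 5. Decidability for Monodic Fragments over Basic Frames

### 5.1. Finite Supports

Give $\mathbb N_\infty$ the topology in which the natural numbers are isolated and converge to $\aleph_0$. Then $\mathbb N_\infty^T$ is compact and addition is continuous. Each set $\{\mathbf m\mid\mathbf m\sqsubseteq\mathbf n\}$ is an open neighbourhood of $\mathbf n$, so compactness gives:

**(cover)** every closed $X\subseteq\mathbb N_\infty^T$ has a finite subset $X_0$ such that each $\mathbf m\in X$ satisfies $\mathbf m\sqsubseteq\mathbf n$ for some $\mathbf n\in X_0$.

A world $w$ of a countable interpretation determines a state $\sigma_w$, where $\sigma_w(d)$ is the set of members of $\Sigma$ true of $d$ at $w$. Let $G$ be the set of all profiles $\#\sigma_w$ arising in countable interpretations over $\mathcal C$ in which $\Gamma$ holds everywhere.

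**Lemma 8.** *The set $G$ is a closed, self-supporting subset of $Q$. If $\varphi$ is not a global $\mathcal C$-consequence of $\Gamma$, then some member of $G$ refutes $\varphi$. Moreover, global $\mathcal C$-consequence is r.e.*

*Proof.* Interpreting surrogates by the formulas they replace shows that $G\subseteq Q$. Since $wR_av$ implies $\sigma_w\to_a\sigma_v$, the set $G$ is self-supporting.

View interpretations as two-sorted structures, with worlds, elements and a relation $d\in\Delta_w$. Under the standard translation, the frame and domain conditions, $\Theta$, $\Gamma$ and $\varphi$ are all first-order. The last two claims follow from the Löwenheim–Skolem and completeness theorems.

Let $\mathbf m$ be in the closure of $G$. Consider the first-order statements saying that a world $w$ has exactly $\mathbf m(t)$ elements of type $t$, for $t\notin\mathrm{inf}(\mathbf m)$, and at least $l$ such elements, for $t\in\mathrm{inf}(\mathbf m)$ and $l\in\mathbb N$. Any finite set of them holds in some interpretation used to define $G$. By the compactness theorem, they all hold in a countable one. So $\mathbf m\in G$. ∎

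The next lemma is the main step for transitive relations.

**Lemma 9.** *Let $b$ be transitive. Every $\mathbf m\in G$ belongs to a finite set $Z_b(\mathbf m)\subseteq G$ that contains a witness for each $b$-demand of each of its members.*

*Proof.* We use induction on $|\mathrm{res}_b(\mathbf m)|$. The set $\{\mathbf n\mid\mathbf m\to_b\mathbf n\}$ is a continuous image of the compact set of pairs $(L,\mathbf e)$ allowed by (link). Hence
$$X=\{\mathbf n\in G\mid\mathbf m\to_b\mathbf n\}$$
is closed. Take $X_0\subseteq X$ as in (cover), and let
$$Y=\{\mathbf m\}\cup\{\mathbf n\in X_0\mid\mathrm{res}_b(\mathbf n)=\mathrm{res}_b(\mathbf m)\}.$$
By Lemma 6(3), the members of $X_0\setminus Y$ have strictly smaller reservoirs. We can therefore put
$$Z_b(\mathbf m)=Y\cup\bigcup_{\mathbf n\in X_0\setminus Y}Z_b(\mathbf n).$$
This set contains $X_0$, and only the $b$-demands of the $\mathbf n\in Y$ remain to be checked.

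Such a demand has a witness $\mathbf n'\in G$. By transitivity, $\mathbf n'\in X$, so $\mathbf n'\sqsubseteq\mathbf n''$ for some $\mathbf n''\in X_0$. Since $\mathbf m\to_b\mathbf n''$, Lemma 6(3) gives
$$\mathrm{inf}(\mathbf n'')\subseteq\mathrm{res}_b(\mathbf m)=\mathrm{res}_b(\mathbf n).$$
By Lemma 6(4), $\mathbf n''$ also witnesses the demand. ∎

**Lemma 10.** *Let $\mathbf m\in G$.*

*(a) For every $i\in\mathbb N$ and $b\in A\cup\{\bot\}$, the triple $(\mathbf m,i,b)$ belongs to a finite support.*

*(b) In a tame setting, $\mathbf m$ belongs to a finite self-supporting set.*

*Proof.* (a) We use induction on $i$. For $i=0$, take a singleton. For $i>0$, let $Z=Z_b(\mathbf m)$ if $b$ is a transitive modality, and $Z=\{\mathbf m\}$ otherwise. The set $Z\times\{i\}\times\{b\}$ contains all the witnesses that (sup) requires at level $i$. For each of the finitely many other demands, choose a witness in $G$ and add the finite support for it at level $i-1$ given by the induction hypothesis.

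(b) Apply (cover) to $G$ and add $\mathbf m$, obtaining a finite set $G_0\subseteq G$. If $a$ is not fixed, then by Lemmas 8 and 6(2) every $a$-demand of every member of $G$ has a witness in $G_0$. So $G_0$ is as required if no modality is fixed. Otherwise, the only fixed modality $b$ is transitive, and we take $\bigcup_{\mathbf n\in G_0}Z_b(\mathbf n)$. ∎

### 5.2. The Criterion

**Theorem 11.** *The following are equivalent for every fragment $\mathcal F$.*

1. *$\infty$-satisfiability in $\mathcal F$ is decidable.*
2. *Validity in $\mathcal F\mathsf{ML}$ is decidable over every basic class, with both constant and expanding domains.*
3. *Global consequence in $\mathcal F\mathsf{ML}$ is decidable in every tame setting.*
4. *Global $\mathbf K$-consequence in $\mathcal F\mathsf{ML}$ is decidable with expanding domains.*

*In a setting that is not tame, global consequence is undecidable for every fragment.*

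*Proof.* Assume Item 1. Then $Q$ and the witness relation are decidable, so the finite supports can be enumerated.

By Lemmas 7, 8 and 10(a), applied with $\Gamma=\emptyset$, a sentence $\varphi$ is not valid iff some finite support contains a triple $(\mathbf m,\mathrm{md}(\varphi),\bot)$ with $\mathbf m$ refuting $\varphi$. In a tame setting, Lemma 10(b) gives the same characterisation of non-consequence, with level $\infty$. Both problems are therefore co-r.e. They are r.e. by Lemma 8, and hence decidable. This proves Items 2 and 3.

Item 4 is a special case of Item 3, and each of Items 2 and 4 implies Item 1 by Lemma 2. The last claim is Theorem 4(a). ∎

By Example 3, Item 1 cannot be weakened to decidability of $\mathcal F$. It can be weakened for a range of classes that includes $\mathbf K_n$ and $\mathbf{S5}_n$.

**Theorem 12.** *Let $\mathcal F$ have decidable satisfiability, have no semantic constraint, and be closed under renaming predicates and constants to fresh ones. Let $\mathcal C$ be a basic class in which every transitive modality is symmetric. Then $\mathcal C$-validity in $\mathcal F\mathsf{ML}$ is decidable with constant domains.*

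*Proof.* Let $U$ be the finite set of sequences of at most $\mathrm{md}(\varphi)$ pairs $(t,\Diamond_a\psi)$ with $\Diamond_a\psi\in t$ in which no two consecutive pairs have the same transitive modality. Take a separate copy of the signature for each $u\in U$, indicated by a superscript. For a prefix-closed $V\subseteq U$ containing the empty sequence $\varepsilon$, let $\chi_V\in\mathcal F$ be the conjunction of:

- $\neg\overline\varphi^{\,\varepsilon}$;
- $\forall x\bigvee_{t\text{ admissible}}\overline t^{\,u}(x)$, for $u\in V$;
- $\forall x\bigvee_{t_1\to_a t_2}(\overline{t_1}^{\,u}(x)\wedge\overline{t_2}^{\,v}(x))$ and $\exists x\,(\overline t^{\,u}(x)\wedge\overline\psi^{\,v}(x))$, for $v=u(t,\Diamond_a\psi)\in V$;
- $\neg\exists x\,\overline t^{\,u}(x)$, for $u\in V$ with $u(t,\Diamond_a\psi)\in U\setminus V$.

We claim that $\varphi$ is not valid iff some $\chi_V$ is satisfiable. Given a countermodel, start at a world refuting $\varphi$ and repeatedly select one witnessing world for each demand allowed by $U$. This gives $V$ and a model of $\chi_V$.

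Conversely, a countable model of $\chi_V$ gives states $\sigma_u$, for $u\in V$. Consider the triples $(\#\sigma_u,\mathrm{md}(\varphi)-|u|,b_u)$, where $b_u$ is the last modality of $u$ and $b_\varepsilon=\bot$. Condition (sup) is immediate except for a demand $(t,\Diamond_a\psi)$ at $u$ with $a=b_u$ transitive.

In that case let $v$ be the parent of $u$, and take $d$ with $\sigma_u(d)=t$. By (coh), $(\sigma_v(d),\Diamond_a\psi)$ is a demand at $v$, and it is witnessed by the profile of an $a$-child of $v$. Lemma 6(1) gives a state $\sigma'$ with that profile such that $\sigma_v\to_a\sigma'$ and $\psi\in\sigma'(d)$. By symmetry and transitivity, $\sigma_u\to_a\sigma'$. So the triples form a support, and Lemma 7 applies. ∎

## 6. Fragments Satisfying the Criterion

### 6.1. Guarded Negation Fragment

Formulas of the guarded negation fragment $\mathsf{GNF}$ are built from atoms using $\wedge$, $\vee$, $\exists$ and $\alpha\wedge\neg\psi$, where $\alpha$ is an atom containing all free variables of $\psi$. Formulas with at most one free variable may be negated freely. Satisfiability, with equality and constants, is in 2ExpTime, and every $\mathsf{GF}$-sentence is equivalent to a $\mathsf{GNF}$-sentence [14]. The following construction is an instance of invariance under guarded negation bisimulations [14].

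**Lemma 13.** *The function $\theta(l)=l+1$ is a pumping bound for $\mathsf{GNF}$, $\mathsf{GF}$ and $\mathsf{FO}^1$.*

*Proof.* Let $\mathfrak B\models\chi$, and let $K$ be any set of elements that contains the values of the constants of $\chi$. Let $\mathfrak B'$ be the union of infinitely many copies of $\mathfrak B$ that pairwise overlap exactly in $K$. Let $e_i\colon\mathfrak B\to\mathfrak B'$ be the embeddings and $\pi\colon\mathfrak B'\to\mathfrak B$ the projection.

We show by simultaneous induction that the $e_i$ and $\pi$ preserve truth of $\mathsf{GNF}$-formulas. They are homomorphisms, so only negation needs comment. A tuple that satisfies a guard in $\mathfrak B'$, or has length at most one, is of the form $e_i(\bar b)$. By the induction hypothesis and $\pi e_i=\mathrm{id}$, the formula being negated holds of $e_i(\bar b)$ iff it holds of $\bar b$. This gives the step for both $e_i$ and $\pi$.

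Now let $K$ consist of the values of the constants. If $|P_i|>|\chi|$, then $P_i$ has an element outside $K$, and so it is infinite in $\mathfrak B'$. ∎

### 6.2. Two-Variable Fragment with Counting

Below, 1-types and 2-types are atomic, and $\mathrm{tp}(a,b)$ is the 2-type of two distinct elements. The colours in the next proof are a version of the star types of [15].

**Lemma 14.** *$\mathsf C^2$ has an elementary pumping bound.*

*Proof.* Replace constants by singleton predicates. By the standard normal form [15], we may assume that $\chi$ is
$$\forall x\,\alpha\ \wedge\ \forall x\forall y\,(x=y\vee\beta)\ \wedge\ \bigwedge_h\forall x\,\exists^{=C_h}y\,(f_h(x,y)\wedge x\ne y),$$
with $\alpha,\beta$ quantifier-free. The normal form is computable in polynomial time and implies the original sentence. Every model of the original sentence with more than $\max_hC_h$ elements expands to a model of it.

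Let $\mathfrak B\models\chi$ and $C=1+\sum_hC_h$. Draw an arrow from $a$ to $b\ne a$ if some $f_h(a,b)$ holds. Each element sends fewer than $C$ arrows. The *colour* of $a$ consists of its 1-type and the multiset of the $\mathrm{tp}(a,b)$ for the arrows it sends. The number $\kappa$ of possible colours is elementary in $|\chi|$.

Put $l_0=1$ and $l_{j+1}=C\kappa l_j+2C+2$. For some $j\le\kappa$, no colour class has size in $[l_j,l_{j+1})$. Call a colour *frequent* if it has at least $l_{j+1}$ elements, and let $K$ be the set of elements of the other colours. Then $|K|\le\kappa l_j$, and we have two facts.

- Each frequent colour $\gamma$ has an element $a_\gamma$ that receives no arrow from $K$, because $l_{j+1}>C|K|$.
- Any two frequent colours, possibly equal, have distinct representatives with no arrow between them. Indeed, choose $2C+2$ elements of each colour. Of the $(2C+2)^2$ pairs, at most $(2C+2)(2C+1)$ are equal or joined by an arrow.

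We extend $\mathfrak B$ by trees of new elements, with infinitely many roots for each frequent colour. A new element $u$ of intended colour $\gamma$ has the 1-type of $a_\gamma$ and is related to $K$ exactly as $a_\gamma$ is. For each arrow from $a_\gamma$ to some $b\notin K$, give $u$ a child $v$ with the colour of $b$ as its intended colour, and put $\mathrm{tp}(u,v)=\mathrm{tp}(a_\gamma,b)$.

There is one exception. If $u$ already sends an arrow to its parent $p$, then $\mathrm{tp}(u,p)$ occurs in $\gamma$, so it equals $\mathrm{tp}(a_\gamma,b)$ for some $b$. This 2-type has arrows in both directions, so $b\notin K$. We omit the child for one such $b$.

Give all remaining pairs 2-types without arrows, using the second fact. Old elements send no new arrows, new elements have their intended colours, and all 1-types and 2-types used occur in $\mathfrak B$. So the extension satisfies $\chi$. If $|P_i|\ge\kappa l_\kappa$ in $\mathfrak B$, then $P_i$ contains a frequent colour and becomes infinite. ∎

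### 6.3. Semantically Constrained Relations

For two-variable logic $\mathsf{FO}^2$ with equality we use Scott normal form
$$\chi=\forall x\forall y\,\alpha\wedge\bigwedge_h\forall x\exists y\,\beta_h,$$
with $\alpha,\beta_h$ quantifier-free and constants replaced by singleton predicates. Passing to this form does not affect the possible cardinalities of the $P_i$.

**Lemma 15.** *For $\mathsf{FO}^2$ with distinguished equivalence relations $E_1,E_2$, $\infty$-satisfiability reduces to satisfiability.*

*Proof.* Take fresh unary predicates $N,S_1,S_2$. Let $\chi^+$ be the conjunction of $\chi$ and two-variable sentences expressing the following.

1. Each $P_i$ meets $N$.
2. Each $S_j$ is a union of $E_j$-classes and contains the complement of $N$.
3. For all $a,b\in N$, possibly equal, there is a two-element model of $\forall x\forall y\,\alpha$ whose elements have the 1-types of $a$ and $b$, and in which each $E_j$ holds between them, in either direction, iff $E_j(a,b)\wedge S_j(a)$.

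Condition 3 depends only on the atomic type of $(a,b)$, so it is expressed by a universal sentence.

Let $\mathfrak B\models\chi^+$. Take infinitely many copies of $\mathfrak B$ that overlap exactly in the complement of $N$, and join elements of different copies of $N$ as in Condition 3. The $E_j$-classes inside $S_j$ are merged across the copies, and the other classes are replicated. So $E_j$ remains an equivalence relation. Each element keeps its witnesses within a copy. Hence the result satisfies $\chi$, and all the $P_i$ are infinite in it.

Conversely, let $\mathfrak A\models\chi$ have all the $P_i$ infinite. Let $\mathfrak B\succ\mathfrak A$ be its ultrapower by a non-principal ultrafilter on $\mathbb N$. Let $N$ consist of the new elements, and $S_j$ of the elements that are $E_j$-related to an element of $\mathfrak A$. Conditions 1 and 2 hold.

For Condition 3, let $a=[a_l]_l$ and $b$ be in $N$. For almost all $l$, the element $a_l$ has the 1-type of $a$, and it always differs from $b$. If $b\notin S_j$, then $E_j(a_l,b)$ fails for all $l$. If $b$ is $E_j$-related to some $c\in\mathfrak A$, then for almost all $l$,
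$$E_j(a_l,b)\iff E_j(a_l,c)\iff E_j(a,c)\iff E_j(a,b).$$
So, for almost all $l$, the substructure on $\{a_l,b\}$ is as required. ∎

**Lemma 16.** *$\mathsf{FO}^2$ with one transitive relation, or with one linear order, has an elementary pumping bound.*

*Proof.* Let $\mathfrak B\models\chi$, and let $\lambda$ be the number of 1-types. A *clique* is a class of the equivalence relation "$a=b$ or $a<b<a$". Suppose $|P_i|>\lambda2^\lambda$. Then one of the following holds.

- Some clique contains distinct $a,b\in P_i$ of the same 1-type. Put $X=\{a\}$ and $X'=\{b\}$.
- Two distinct cliques $X,X'$ meet $P_i$ and realise the same 1-types.

Choose $f\colon X\to X'$ preserving 1-types. Replace $X$ by $X\times\mathbb N$, with each copy related internally and to the rest of $\mathfrak B$ as $X$ was. For $l<l'$, give the pair $((a,l),(b,l'))$ the 2-type $\mathrm{tp}(a,f(b))$.

In the first case we have enlarged a clique. In the second we have replaced a clique by a chain or an antichain of copies, and by a chain if the order is linear. So the semantic constraint is preserved. No new types occur and all witnesses remain, so $\chi$ is preserved too. Now $P_i$ is infinite and no predicate has shrunk. Repeat for the other $P_i$. ∎

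**Theorem 17.** *Let $\mathcal F$ be one of the following:*

- *$\mathsf{FO}^1$, $\mathsf{GF}$, $\mathsf{GNF}$ or $\mathsf C^2$;*
- *the fluted or semi-fluted fragment with counting;*
- *$\mathsf C^2$ with one equivalence relation;*
- *$\mathsf{FO}^2$ with two equivalence relations, or with one linear order.*

*Over every basic class, with constant or expanding domains, validity in $\mathcal F\mathsf{ML}$ is decidable, and global consequence is decidable iff the setting is tame.*

*Proof.* Satisfiability is decidable in all these fragments [14–19]. The semi-fluted fragment with counting contains the fluted fragment with counting. Both it and $\mathsf C^2$ with an equivalence relation contain $\mathsf C^2$, so they can force $P_i$ to be infinite by means of a fresh injective, non-surjective function on $P_i$. The other cases are covered by Lemmas 13–16. Now apply Theorem 11. ∎

For two equivalence relations, the encoding of quasistates in Presburger arithmetic used in [1] is not available. One can say that $E_1\cap E_2$ is the identity and that each class of either relation contains exactly one element of $P$. The models with $|P|=l$ then have exactly the sizes from $l$ to $l^2$, and this relation is not semilinear.

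By [1, Theorem 3], the one-variable case of Theorem 17 shows that the products $\mathbf{K4}\times\mathbf{Diff}$ and $\mathbf{S4}\times\mathbf{Diff}$ are decidable. In contrast, $\mathbf{K4.3}\times\mathbf{Diff}$ is undecidable [6].

## 7. Complexity in Expanding Domains

Throughout this section, domains are expanding and no modality is symmetric. Thus Lemma 6(2) applies to every modality.

### 7.1. Global Consequence

Assume that $\mathcal F$ has a primitive recursive satisfiability problem and a primitive recursive pumping bound $\theta$. By (1), membership in $Q$ is then primitive recursive.

**Lemma 18.** *There is a monotone primitive recursive function $f$ such that, for every $\mathbf q\in Q$ and $M\ge1$, the following holds for some $M'$ with $M\le M'\le f(M+s)$: replacing all entries of $\mathbf q$ that are at least $M'$ by $\aleph_0$ gives a quasistate.*

*Proof.* Let $\chi_l$ be sentence (1) for $\mathbf q$, keeping only the equations with $\mathbf q(t)<l$. Its size is at most $e(l+s)$ for a fixed monotone elementary function $e$. Put $M_0=M$ and $M_{j+1}=M_j+\theta(e(M_j+s))$.

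For some $j\le k$, no entry of $\mathbf q$ lies in $[M_j,M_{j+1})$. Then $\chi_{M_j}$ has a model in which each $P_t$ with $\mathbf q(t)\ge M_j$ has at least $\theta(|\chi_{M_j}|)$ elements. So it has a countable model in which all these predicates are infinite. Take $M'=M_j$, and note that $M_k$ is bounded by a primitive recursive function of $M+s$. ∎

**Theorem 19.** *Under the assumptions above, global $\mathcal C$-consequence in $\mathcal F\mathsf{ML}$ is in $\mathrm{ACKERMANN}$. In particular, for every $n\ge1$, global $\mathbf K_n$-consequence with expanding domains is Ackermann-complete for the monodic fragments over $\mathsf{FO}^1$, $\mathsf{GF}$, $\mathsf{GNF}$ and $\mathsf C^2$.*

*Proof.* The second claim follows from the first, Theorem 4(b) and Lemmas 13 and 14.

For a downward-closed $D\subseteq\mathbb N_\infty^T$, let $\mathrm{pre}(D)$ be the set of vectors all of whose demands have witnesses in $D$. It is downward closed by Lemma 6(2). Writing ${\downarrow}$ for downward closure, define
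$$D_0=\mathbb N_\infty^T,\qquad D_{i+1}={\downarrow}\bigl(Q\cap\mathrm{pre}(D_i)\bigr).$$
This chain is descending, and $G\subseteq D_i$ for all $i$ by Lemma 8. If $D_{i+1}=D_i$, then $Q\cap\mathrm{pre}(D_i)$ is self-supporting by Lemma 6(2). For such an $i$, Lemmas 7 and 8 show that $\varphi$ is not a consequence of $\Gamma$ iff $D_i$ contains a unit vector refuting $\varphi$. It remains to compute the chain and bound its length.

Let $\mathbf m\wedge N$ be the result of truncating all entries of $\mathbf m$ at $N$. Say that a downward-closed set $D$ has *threshold* $N\ge1$ if $\mathbf m\wedge N\in D$ implies $\mathbf m\in D$.

*Claim 1. If $D$ has threshold $N$, then $\mathrm{pre}(D)$ has threshold $kN$.*

Let $\mathbf m\wedge kN\in\mathrm{pre}(D)$. This vector has the same demands as $\mathbf m$. Take a link $(L,\mathbf e)$ from it to a witness $\mathbf m'\in D$ of one of them. If $\mathbf m(t)>kN$, then row $t$ of $L$ sums to $kN$, so it has an entry that is at least $N$. Add the excess $\mathbf m(t)-kN$ to that entry. Doing this for all such $t$ gives a link from $\mathbf m$ to a witness $\mathbf m''$ with $\mathbf m''\wedge N=\mathbf m'\wedge N$. Hence $\mathbf m''\in D$.

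*Claim 2. Let $E$ have threshold $M$, and put $N=f(M+s)$. If $\mathbf m\wedge N\in{\downarrow}(Q\cap E)$, then $\mathbf m\le\mathbf q'$ for some $\mathbf q'\in Q\cap E$ whose finite entries are below $N$.*

Take $\mathbf q\in Q\cap E$ above $\mathbf m\wedge N$, and let $\mathbf q'$ be obtained from it by Lemma 18. Since $\mathbf q'\wedge M=\mathbf q\wedge M$, we have $\mathbf q'\in E$. If $\mathbf m(t)\ge N$, then $\mathbf q'(t)=\aleph_0$. Otherwise $\mathbf m(t)\le\mathbf q(t)\le\mathbf q'(t)$.

By the two claims, $D_i$ has threshold $N_i$, where $N_0=1$ and $N_{i+1}=f(kN_i+s)$. We have $N_i\le h^i(s)$ for a fixed primitive recursive $h$. Represent $D_i$ by its members with entries at most $N_i$.

Membership in $\mathrm{pre}(D_i)$ is decided by truncating at $kN_i$ and trying the finitely many links with $\mathbf e=\mathbf 0$. By Claim 2, $D_{i+1}$ is then found by inspecting the vectors whose finite entries are below $N_{i+1}$. So the first $i$ steps take time primitive recursive in $i+s$.

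While the chain decreases strictly, choose $\mathbf v_i\in D_i\setminus D_{i+1}$. Truncating at $N_{i+1}$ preserves both conditions, so we may assume that the entries of $\mathbf v_i$ are at most $h^{i+1}(s)$. For $i<j$ we have $\mathbf v_j\in D_{i+1}$, and hence $\mathbf v_i\not\le\mathbf v_j$. Theorem 1 gives the required bound on the number of steps. ∎

### 7.2. Logics with Transitive Closure

A $\mathbf K_{*n}$ frame has relations $R_a$, for $a\in A$, and an additional modality $*$ interpreted by the transitive closure $R_*$ of their union. It is a $\mathbf{Kf}_{*n}$ frame if $R_*$ has no infinite ascending chain. Global consequence reduces to validity for both classes [1, Lemma 32], so we take $\Gamma=\emptyset$.

Countable interpretations suffice. Indeed, in an elementary substructure $R_*$ is still the transitive closure, because the existence of a path of a given length is first-order.

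We use the definitions of Section 4 for $\mathbf K_n$, with one more requirement on $t\to_a t'$:

**(coh$_*$)** if $\Diamond_*\psi\in\Sigma$, and $\psi\in t'$ or $\Diamond_*\psi\in t'$, then $\Diamond_*\psi\in t$.

Lemma 6(1) and (2) are unaffected. Write $\to$ for the union of the $\to_a$, $a\in A$, and $\|\mathbf m\|$ for the sum of the finite entries of $\mathbf m$. For $\mathsf{GF}$ and $\mathsf C^2$, and hence for $\mathsf{FO}^1$, [1, Lemma 37] provides a primitive recursive $g$ such that:

**(small)** if $\mathbf 0\ne\mathbf n\le\mathbf m\in Q$, then there is $\mathbf m'\in Q$ with $\mathbf n\le\mathbf m'\le\mathbf m$ and $\|\mathbf m'\|\le g(\|\mathbf n\|+s)$.

To obtain this form, apply that lemma to $\bigwedge_{\psi\in\Sigma}\exists x\,\overline\psi$, whose types in the sense of [1] refine ours. Split $\mathbf m$ according to a structure realising it, and split $\mathbf n$ below it without changing $\|\mathbf n\|$. For $\mathsf{GF}$, the lemma is stated for finite $\mathbf n$. In that case first replace the infinite entries of $\mathbf n$ by $s+1$. Afterwards, copy one unnamed element of each such type infinitely often, as in Lemma 13. We take $g$ monotone with $g(l)\ge l$.

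**Lemma 20.** *If $(\mathbf m,t)\to_a(\mathbf m',t')$ and $\mathbf m'\in Q$, then there is $\mathbf m''\in Q$ with $\mathbf m''\le\mathbf m'$, $(\mathbf m,t)\to_a(\mathbf m'',t')$ and $\|\mathbf m''\|\le g(\|\mathbf m\|+1+s)$.*

*Proof.* Take a link. In each infinite row, replace the finite entries by 0, except that $L(t,t')$ becomes 1 if it is one of them. The row sums are unchanged. The column sums form a vector $\mathbf n\le\mathbf m'$ with $\|\mathbf n\|\le\|\mathbf m\|+1$ and $(\mathbf m,t)\to_a(\mathbf n,t')$. Apply (small) and Lemma 6(2). ∎

Part (a) below makes the bad-sequence argument of [1] quantitative. Part (b) extends the recursive enumerability of one-variable temporal logic with expanding domains [6].

**Theorem 21.** *For the monodic fragments over $\mathsf{FO}^1$, $\mathsf{GF}$ and $\mathsf C^2$ with expanding domains, (a) $\mathbf{Kf}_{*n}$-validity is Ackermann-complete, and (b) $\mathbf K_{*n}$-validity is r.e.*

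*Proof.* (a) Hardness is shown in [1, Theorem 44 and Lemma 45]. For $X\subseteq Q$, let $\Phi(X)$ be the set of $\mathbf m\in Q$ such that:

- every $a$-demand of $\mathbf m$, for $a\in A$, has a witness in $X$;
- for every demand $(t,\Diamond_*\psi)$ of $\mathbf m$ there is a step $(\mathbf m,t)\to(\mathbf m',t')$ with $\mathbf m'\in X$ and with $\psi\in t'$ or $\Diamond_*\psi\in t'$.

The *rank* of $\mathbf m$ is the least $r$ with $\mathbf m\in\Phi^r(\emptyset)$. Each $\Phi(X)$ is downward closed within $Q$, so passing to a smaller quasistate does not increase the rank.

By well-founded induction, the profile of every world over a $\mathbf{Kf}_{*n}$ frame has a rank, since it has only finitely many demands. Conversely, from a quasistate that has a rank, build the tree of Lemma 7 with strictly decreasing ranks. The induction in that lemma extends to $\Diamond_*$. One direction follows from (coh$_*$), and the other holds because $\psi$ cannot be postponed forever. So $\varphi$ is not valid iff some quasistate refuting $\varphi$ has a rank.

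Put $h(l)=g(2l+1)$. By (small), such a quasistate $\mathbf m_0$ can be chosen with $\|\mathbf m_0\|\le h(s)$. Suppose $\mathbf m_i$ has rank $r\ge2$ and $\|\mathbf m_i\|\le h^{i+1}(s)$. Then some demand of $\mathbf m_i$ can be met at rank $r-1$ but at no smaller rank. Lemma 20 gives a quasistate $\mathbf m_{i+1}$ meeting it, of rank exactly $r-1$, with $\|\mathbf m_{i+1}\|\le h^{i+2}(s)$.

Since the ranks decrease, the sequence $\mathbf m_0,\mathbf m_1,\dots$ is bad. Theorem 1 therefore bounds the rank of $\mathbf m_0$ by some $R=F_\omega(p(s))$, with $p$ primitive recursive. By Lemma 20, it suffices to iterate $\Phi$ for $R$ steps within the finite set of quasistates $\mathbf m$ with $\|\mathbf m\|\le h^R(s)$. This takes time primitive recursive in $R+s$.

(b) Define $\Psi(X)$ in the same way as $\Phi(X)$, but require for each demand $(t,\Diamond_*\psi)$ a whole path
$$(\mathbf m,t)=(\mathbf m_0,t_0)\to\dots\to(\mathbf m_l,t_l),\qquad l\ge1,\quad\mathbf m_1,\dots,\mathbf m_l\in X,\quad\psi\in t_l.$$
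The sets $X_i=\Psi^i(Q)$ decrease and are downward closed within $Q$. By Dickson's Lemma, they stabilise.

The profile of every world over a $\mathbf K_{*n}$ frame lies in all the $X_i$. Conversely, every member of the stable set is such a profile: in the construction of Lemma 7, attach a whole path for each element and each $\Diamond_*\psi$ in its type. So $\varphi$ is valid iff some $X_i$ contains no quasistate refuting $\varphi$.

By (small), only quasistates with $\|\mathbf m\|\le h(s)$ need to be inspected for this last condition. It therefore suffices to decide membership in $X_i$ uniformly in $i$. We do so by recursion on $i$.

By Lemma 20, witnesses for $a$-demands can be sought in a computable finite set. For a $*$-demand, take a shortest path through $X_{i-1}$ and apply Lemma 20 to $\mathbf m_1,\dots,\mathbf m_l$ in turn. By Lemma 6(2), the result is still such a path, and now $\|\mathbf m_j\|\le h^j(\|\mathbf m\|+s)$.

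If $j<j'<l$, $t_j=t_{j'}$ and $\mathbf m_j\le\mathbf m_{j'}$, then Lemma 6(2) would let us step directly from position $j$ to position $j'+1$, giving a shorter path. So the pairs $(\mathbf m_j,t_j)$ with $j<l$ form a bad sequence, with types coded as unit vectors. Theorem 1 gives a computable bound on $l$, and the search is finite. ∎

By the reductions of [1, Lemma 45], the upper bounds in (a) and (b) transfer to the corresponding temporal fragments over finite linear orders and over $(\mathbb N,<)$, respectively.

## 8. Discussion

Over basic frame classes, decidability of a monodic fragment with NRDC features depends on two separate conditions. The first-order fragment must have decidable $\infty$-satisfiability, and for global consequence the setting must be tame. Since modal $\mathcal{ALCO}$ with the universal role embeds into the monodic fragment over $\mathsf C^2$, Theorem 19 also answers the question of [2] about satisfiability under a global ontology with expanding domains.

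Some questions remain. Theorem 11 gives no complexity bound, and we do not know whether validity over $\mathbf{K4}$ or $\mathbf{S4}$ is elementary, even in the one-variable fragment. We have not treated Euclidean relations.

The conjecture of [1] also covers fragments with a transitive predicate. For $\mathsf{FO}^2$ with one such predicate, Lemma 16 shows that the criterion holds exactly if ordinary satisfiability is decidable. For the fluted fragment with a transitive predicate [20], we have not verified the criterion. Theorem 11 reduces this case to a question without modal operators.

## References

[1] A. Artale, C. Hampson, R. Kontchakov, A. Mazzullo, F. Wolter. Decidability in first-order modal logic with non-rigid constants and definite descriptions. arXiv:2509.08165. Numbering refers to the revised version.

[2] A. Artale, R. Kontchakov, A. Mazzullo, F. Wolter. Non-rigid designators in modal and temporal free description logics. KR 2024.

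[3] F. Wolter, M. Zakharyaschev. Decidable fragments of first-order modal logics. J. Symb. Log. 66 (2001).

[4] A. Degtyarev, M. Fisher, A. Lisitsa. Equality and monodic first-order temporal logic. Studia Logica 72 (2002).

[5] C. Hampson, A. Kurucz. On modal products with the logic of 'elsewhere'. Advances in Modal Logic 9 (2012).

[6] C. Hampson, A. Kurucz. Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting. ACM Trans. Comput. Log. 16 (2015).

[7] C. Hampson. Decidable fragments of first-order modal logics with counting quantifiers over varying domains. arXiv:1812.06341.

[8] R. Kontchakov, D. Shkatov, F. Wolter. Fusions of one-variable first-order modal logics. arXiv:2603.04512.

[9] M. P. Bonacina, S. Ghilardi, E. Nicolini, S. Ranise, D. Zucchelli. Decidability and undecidability results for Nelson–Oppen and rewrite-based decision procedures. IJCAR 2006.

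[10] R. Lazić, S. Schmitz. The ideal view on Rackoff's coverability technique. Inf. Comput. 277 (2021).

[11] D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. LICS 2011.

[12] S. Schmitz. Complexity hierarchies beyond Elementary. ACM Trans. Comput. Theory 8 (2016).

[13] Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.

[14] V. Bárány, B. ten Cate, L. Segoufin. Guarded negation. J. ACM 62 (2015).

[15] I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. J. Log. Lang. Inf. 14 (2005).

[16] I. Pratt-Hartmann. The two-variable fragment with counting and equivalence. Math. Log. Q. 61 (2015).

[17] I. Pratt-Hartmann. Fluted logic with counting. ICALP 2021.

[18] E. Kieroński, M. Otto. Small substructures and decidability issues for first-order logic with two variables. J. Symb. Log. 77 (2012).

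[19] M. Otto. Two variable first-order logic over ordered domains. J. Symb. Log. 66 (2001).

[20] I. Pratt-Hartmann, L. Tendera. Adding transitivity and counting to the fluted fragment. CSL 2023.
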